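\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A square plus the square of a prime]{A square plus the square of a
prime, and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville, Sabuncu and Sedunova proved that the number of integers
$a^2+p^2\le x$, with $p$ prime, falls short of $\frac{\pi}{2}\cdot\frac x{\log x}$ by
$x(\log\log x)^{O(1)}/(\log x)^{1+\delta}$, where $\delta$ is the multiplication
table constant. We give a short proof in which the lower bound for the
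shortfall comes from the pigeonhole principle. It uses only the prime number
theorem, Mertens' estimates and Brun's pure sieve. With the
Bombieri--Vinogradov theorem in addition, we also recover their estimate for
the number of integers with exactly two such representations.
\end{abstract}

\maketitle

\section{Introduction}

Most entries of a large multiplication table are repeats. Erd\H os \cite{Er}
found that the proportion of distinct entries in the $N$-by-$N$ table is
$(\log N)^{-\delta+o(1)}$, where
\[
\delta:=1-\frac{1+\log\log 2}{\log 2}=0.08607\dots,
\]
and Ford \cite{Fo1} showed that its exact order is
$(\log N)^{-\delta}(\log\log N)^{-3/2}$. Granville, Sabuncu and Sedunova
\cite{GSS} discovered that $\delta$ also governs the repeats among the numbers
$a^2+p^2$. Our purpose is to give a simpler proof of this.

Write $r_1(n)$ for the number of pairs $(a,p)$ with $n=a^2+p^2$, where $a\ge1$
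is an integer and $p$ is prime. Let $N_0(x)$, $N_1(x)$ and $N_2(x)$ count the
$n\le x$ with $r_1(n)\ge1$, $r_1(n)=1$ and $r_1(n)=2$ respectively. Put
$L:=\log\log x$. By $L^{O(1)}$ we mean a positive quantity lying between
$L^{-C}$ and $L^C$ for an absolute constant $C$, so each of the next two
statements contains both an upper and a lower bound.

\begin{thm}[\cite{GSS}]\label{thm:N0}
For large $x$,
\[
N_0(x)=\frac\pi2\cdot\frac x{\log x}-\frac{xL^{O(1)}}{(\log x)^{1+\delta}},
\]
and an estimate of the same form holds for $N_1(x)$.
\end{thm}

\begin{thm}[\cite{GSS}]\label{thm:N2}
For large $x$,
\[
N_2(x)=\frac{xL^{O(1)}}{(\log x)^{1+\delta}}.
\]
\end{thm}

Together these are Theorems 1 and 2 of \cite{GSS}. The difficult part of that
paper is the lower bound for the secondary term. It is obtained by constructing
many solutions of $a^2+p^2=b^2+q^2$ for which this integer has a prescribed
number of prime factors. The construction sieves a quadratic form in two prime
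variables, and calls on the Bombieri--Vinogradov theorem and the
equidistribution of Gaussian primes in sectors. A third moment estimate then
shows that the solutions belong to many different integers.

For Theorem \ref{thm:N0} no solutions need be constructed. Consider the lattice
points $(a,b)$ in the quarter disc of radius $\sqrt x$ for which $a^2+b^2$ has
$K$ prime factors $\equiv 1\pmod 4$ in a suitable range, where $2^K$ is just
above $\log x$. We will see that the frequency of this condition hardly depends
on $b$. So about $2$ in every $\log x$ of these points have $b$ prime. On the
other hand, each circle about the origin that contains one of the points
contains at least $2^K\ge\log x$ of them. There are therefore about twice as
many points with $b$ prime as there can be circles, and the repeats are forced.

The upper bound follows the plan of \cite{GSS}. The second moment of $r_1$ over
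all integers is too large to be of use, by Daniel's asymptotic formula
\cite{Da}, so one uses it only for integers with fewer than $K$ prime factors,
and the first moment for the rest. As in \cite{Sa} and \cite{GSS}, we sieve
linear forms in a common Gaussian factor of the representations. We take that
factor to be the greatest common divisor rather than the largest prime, and we
count only prime factors of intermediate size. This removes the need for smooth
number estimates, Hardy--Ramanujan inequalities and singular series. One sieve
lemma then serves for the whole paper.

That lemma is Brun's pure sieve (see \cite[Chapter 2]{HR}), and the Poisson law
that it gives is a simple case of the Kubilius model \cite{Ku}; much sharper
results of this type are in \cite{Fo2,Gor}. The pigeonhole step resembles
Erd\H os's own argument for the multiplication table. Its closest relative that
we know of is in work of Gou \cite{Gou}, who bounds the moments of the number of
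representations as $p^2+q^2$ from below by comparing them, through H\"older's
inequality, with the number of all representations as a sum of two squares.

Theorem \ref{thm:N0} is proved in sections \ref{sec:standard} to
\ref{sec:pigeon}. The pigeonhole principle cannot produce \emph{exactly} two
representations, so for Theorem \ref{thm:N2} we do construct solutions, in
section \ref{sec:two}, by a shortened form of the method of \cite{GSS}. We do
not need or reprove the auxiliary Theorem 3 of \cite{GSS}, and we do not
determine the power of $L$.

\subsection{Notation and first remarks}
Throughout, $x$ is large, $\ell$ denotes a prime, and $\tau(d)$ and $\omega(d)$
count the divisors and the distinct prime factors of $d$. Put
$\lambda:=1/\log2$, so that $\delta=1-\lambda+\lambda\log\lambda$, and put
$K:=\lceil\lambda L\rceil$, so that $2^K\ge\log x$.

Let $\cP$ be the set of primes $\ell$ with $(\log x)^{10}<\ell\le y:=x^{1/L^3}$,
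and let $\cP_1$ consist of those that are $\equiv1\pmod4$. Define
\[
\nu(n):=\#\{\ell\in\cP_1:\ell\mid n\},\qquad
\mu:=\sum_{\ell\in\cP_1}\frac2\ell,\qquad
P_k:=e^{-\mu}\frac{\mu^k}{k!}.
\]
By Mertens' estimates for the primes modulo $4$, both $\mu$ and
$\sum_{\ell\in\cP}1/\ell$ equal $L+O(\log L)$, and the primes up to $x$ outside
$\cP$ have reciprocal sum $O(\log L)$. Since the primes of $\cP$ are large,
\begin{equation}\label{eq:bad}
\sum_{\ell\in\cP,\ \ell\mid\Delta}\frac1\ell\ll\frac1{(\log x)^9}
\qquad\text{for all integers $\Delta$ with } 0<|\Delta|\le x^3.
\end{equation}
If $\theta\in\{\lambda,\lambda/2\}$ and $|k-\theta L|\le\sqrt L$, then
$\mu^k=L^{k}L^{O(1)}$ and $(e\theta L/k)^k\asymp e^{\theta L}$, so Stirling's
formula gives
\begin{equation}\label{eq:stirling}
P_k=L^{O(1)}(\log x)^{\theta-1}\theta^{-k};\qquad\text{in particular }\
P_K=\frac{L^{O(1)}}{(\log x)^{\delta}}.
\end{equation}

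Finally let $r_0(n):=\#\{(a,b):a\ge0,\ b\ge1,\ a^2+b^2=n\}$. When it is not zero,
$r_0(n)$ is the product of $e+1$ over the prime powers $\ell^e\,\|\,n$ with
$\ell\equiv1\pmod 4$. Hence
\begin{equation}\label{eq:r0}
r_1(n)\ge1\quad\Longrightarrow\quad r_0(n)\ge2^{\nu(n)}.
\end{equation}

\section{Two standard estimates}\label{sec:standard}

The prime number theorem gives $\pi(b)=2b/\log x+O(\sqrt x/(\log x)^2)$
uniformly for $0\le b\le\sqrt x$. Therefore
\begin{equation}\label{eq:M}
M:=\sum_{n\le x}r_1(n)=\sum_{1\le a\le\sqrt x}\pi\big(\sqrt{x-a^2}\big)
=\frac\pi2\cdot\frac x{\log x}+O\bigg(\frac x{(\log x)^2}\bigg).
\end{equation}
The number of repeats is
\[
R:=\sum_{n\le x}\max\{r_1(n)-1,0\}.
\]
We have $N_0(x)=M-R$ and $M-2R\le N_1(x)\le M-R$. So Theorem \ref{thm:N0} will
follow once we prove that
\begin{equation}\label{eq:goal}
R=\frac{xL^{O(1)}}{(\log x)^{1+\delta}}.
\end{equation}

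Next comes the sieve. Let $J:=\lfloor L^2\rfloor$, and let $\cD$ be the set of
products of at most $J$ distinct primes of $\cP$, including $1$. Every
$d\in\cD$ is at most $x^{1/L}$. Given quantities $c_\ell$ indexed by $\cP$, we
write $c_d:=\prod_{\ell\mid d}c_\ell$.

\begin{lemma}\label{lem:sieve}
Let $\cA$ be a finite set and let $Y\ge0$. For each $\ell\in\cP$ take a function
$f_\ell:\cA\to[0,1]$ and a number $0\le\rho_\ell\le5/\ell$. Put
\[
\sigma:=\sum_{\ell\in\cP}\rho_\ell,\qquad
E:=\frac Y{(\log x)^9}+\sum_{d\in\cD}\tau(d)
\bigg|\sum_{\alpha\in\cA}f_d(\alpha)-Y\rho_d\bigg|.
\]
\begin{enumerate}
\item[(i)] Uniformly for complex $s$ with $|1-s|\le1$,
\[
\sum_{\alpha\in\cA}\prod_{\ell\in\cP}\big(1-sf_\ell(\alpha)\big)=Ye^{-s\sigma}+O(E).
\]
\item[(ii)] If the $f_\ell$ take only the values $0$ and $1$, and
$\sigma=\mu+O((\log x)^{-9})$, then uniformly for $k\ge0$,
\[
\#\Big\{\alpha\in\cA:\sum_{\ell\in\cP}f_\ell(\alpha)=k\Big\}=YP_k+O(E).
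\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_\ell\in[0,1]$, so that $|1-sc_\ell|\le1$. Expand
$\prod_\ell(1-sc_\ell)$, and group the terms involving $J$ or more primes
according to the product $d$ of the $J$ smallest. Such a group equals
$(-s)^Jc_d$ times a product of factors $1-sc_\ell$. As $|s|\le2$, we obtain
\[
\bigg|\prod_{\ell\in\cP}(1-sc_\ell)
-\sum_{\substack{d\in\cD\\ \omega(d)<J}}(-s)^{\omega(d)}c_d\bigg|
\le\sum_{\substack{d\in\cD\\ \omega(d)=J}}\tau(d)c_d .
\]
Use this with $c_\ell=f_\ell(\alpha)$, summed over $\alpha$, and again with
$c_\ell=\rho_\ell$. The sum in (i) is then
\[
Y\prod_{\ell\in\cP}(1-s\rho_\ell)+O\bigg(E+Y\frac{(2\sigma)^J}{J!}\bigg).
\]
Here $(2\sigma)^J/J!\le(2e\sigma/J)^J\le(\log x)^{-9}$, because $\sigma\ll L$.
The numbers $1-s\rho_\ell$ and $e^{-s\rho_\ell}$ lie in the unit disc and differ
by $O(\ell^{-2})$. So the product differs from $e^{-s\sigma}$ by
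$O(\sum_{\ell\in\cP}\ell^{-2})=O((\log x)^{-9})$, which proves (i).

For (ii), take $s=1-z$ with $|z|=1$. Then (i) says that
\[
\sum_{\alpha\in\cA}z^{\sum_\ell f_\ell(\alpha)}=Ye^{(z-1)\mu}+O(E).
\]
Multiply by $z^{-k}$ and average over the unit circle.
\end{proof}

\section{Counting the prime factors of $a^2+b^2$}

The point of the next lemma is that the main term does not involve $b$.

\begin{lemma}\label{lem:poisson}
Let $I$ be a finite set of consecutive integers. Uniformly for integers
$1\le b\le x$ and $k\ge0$,
\[
\#\{a\in I:\nu(a^2+b^2)=k\}=|I|P_k+O\bigg(\frac{|I|}{(\log x)^9}+x^{1/100}\bigg).
\]
\end{lemma}

\begin{proof}
Take $\cA=I$ and $Y=|I|$. For $\ell\in\cP_1$, let $f_\ell(a)$ be the indicator of
$\ell\mid a^2+b^2$, and let $\rho_\ell$ be its density, which is $2/\ell$ if
$\ell\nmid b$ and $1/\ell$ otherwise. For the other $\ell\in\cP$ take
$f_\ell=\rho_\ell=0$. Then $\sigma=\mu+O((\log x)^{-9})$ by \eqref{eq:bad}. The
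Chinese remainder theorem gives $|\sum_a f_d(a)-Y\rho_d|\le\tau(d)$, and
$\sum_{d\in\cD}\tau(d)^2\le x^{3/L}$. Now apply Lemma \ref{lem:sieve}(ii).
\end{proof}

\begin{corollary}\label{cor:first}
Uniformly for $k\ge0$,
\[
\sum_{\substack{n\le x\\ \nu(n)=k}}r_1(n)=MP_k+O\bigg(\frac x{(\log x)^9}\bigg),
\qquad
\sum_{\substack{n\le x\\ \nu(n)=k}}r_0(n)=\frac\pi4\,xP_k+O\bigg(\frac x{(\log x)^9}\bigg).
\]
\end{corollary}

\begin{proof}
Sum Lemma \ref{lem:poisson} over the primes $b\le\sqrt x$ with
$1\le a\le\sqrt{x-b^2}$, and then over all $1\le b\le\sqrt x$ with
$0\le a\le\sqrt{x-b^2}$. The two totals of $|I|$ are $M$ and
$\frac\pi4x+O(\sqrt x)$.
\end{proof}

\section{Upper bounds for pairs and triples of representations}

Only the case $j=2$ of the following is needed for Theorem \ref{thm:N0}.

\begin{prop}\label{prop:upper}
For $j\in\{2,3\}$, and uniformly for $k\ge0$,
\[
\sum_{\substack{n\le x\\ \nu(n)\le k}}\binom{r_1(n)}j
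\le xL^{O(1)}(\log x)^{\lambda-j-1}\bigg(\frac{2^{j-1}}\lambda\bigg)^k.
\]
\end{prop}

\begin{proof}
Put $t:=\lambda/2^{j-1}<1$. Since $t^{\nu(n)-k}\ge1$ when $\nu(n)\le k$, it is
enough to show that
\begin{equation}\label{eq:weighted}
\sum_{n\le x}\binom{r_1(n)}jt^{\nu(n)}\le xL^{O(1)}(\log x)^{2^{j-1}t-j-1}.
\end{equation}

A set of $j$ representations of $n$ gives Gaussian integers $z_1,\dots,z_j$ of
norm $n$ whose real parts are distinct primes, and we are free to replace any
$z_h$ by its conjugate. A divisor of $z_1$ divides $n=z_h\overline{z_h}$, so it is
a divisor of $z_h$ times a divisor of $\overline{z_h}$. The larger of these two
factors has at least the square root of its norm. Start with $z_1$ itself and
use this for $h=2,\dots,j$ in turn. After suitable conjugations,
$\alpha:=\gcd(z_1,\dots,z_j)$ has norm at least $n^{1/4}$. Thus
\[
z_h=\alpha\beta_h,\qquad \gcd(\beta_1,\dots,\beta_j)=1,\qquad
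|\beta_1|^2=\dots=|\beta_j|^2=:m\le x^{3/4}.
\]
No ratio $\beta_h/\beta_{h'}$ with $h\ne h'$ is real, since it would then be
$\pm1$. So the integer $\Delta:=m\prod_{h<h'}\Im(\beta_h\overline{\beta_{h'}})$
satisfies $0<|\Delta|\le x^3$.

Fix $\beta_1,\dots,\beta_j$. We sieve the set $\cA$ of $\alpha=u+iv$ with
$|u|,|v|\le\sqrt{x/m}$, taking $Y:=4x/m\ge x^{1/4}$. Let $\ell\in\cP$ with
$\ell\nmid\Delta$. The congruences $\Re(\alpha\beta_h)\equiv0$ define $j$ distinct
lines through the origin in $(\mathbb Z/\ell\mathbb Z)^2$. If $\ell\in\cP_1$ then
$u^2+v^2\equiv0$ defines two more. They are different from the first $j$, because
those are spanned by the points $i\overline{\beta_h}$, of norm $m\not\equiv0$. Let
$f_\ell$ be $1$ on the first $j$ lines, $1-t$ at the nonzero points of the two
extra lines, and $0$ elsewhere. If $\ell\mid\Delta$, let $f_\ell=0$. Let
$\rho_\ell$ be the mean of $f_\ell$ over $(\mathbb Z/\ell\mathbb Z)^2$. By
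\eqref{eq:bad},
\[
\sigma=j\sum_{\ell\in\cP}\frac1\ell+(1-t)\mu+O(1)=(j+1-t)L+O(\log L).
\]
Each residue class modulo $d$ contains $Y/d^2+O(\sqrt Y)$ points of $\cA$, so
\[
E\ll Y(\log x)^{-9}+x^{4/L}\sqrt Y\ll Y(\log x)^{-9}.
\]

If every $\Re(\alpha\beta_h)$ is a prime greater than $y$, then for
$n=m|\alpha|^2$ we have
\[
t^{\nu(n)}\le t^{\nu(m)}\prod_{\ell\in\cP}(1-f_\ell(\alpha)).
\]
Only $O(y\sqrt Y)$ points of $\cA$ have some $\Re(\alpha\beta_h)$ in $[1,y]$, and
for these we use $t^{\nu(n)}\le t^{\nu(m)}$. By Lemma \ref{lem:sieve}(i) with
$s=1$, our fixed $\beta_1,\dots,\beta_j$ contribute at most
\begin{equation}\label{eq:onetuple}
\frac{t^{\nu(m)}}m\cdot xL^{O(1)}(\log x)^{t-j-1}
\end{equation}
to the left side of \eqref{eq:weighted}.

There are at most $4^jG(m)$ choices of $\beta_1,\dots,\beta_j$ of norm $m$, where
$G(m)$ counts the $j$-tuples of ideals of norm $m$ with no prime factor common
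to all. The function $G$ is multiplicative. For $e\ge1$ we have $G(\ell^e)=0$
unless $\ell\equiv1\pmod4$, in which case $G(\ell)=2^j-2$ and
$G(\ell^e)\le(e+1)^j$. Therefore
\[
\sum_{m\le x}\frac{G(m)t^{\nu(m)}}m
\ll\exp\bigg((2^j-2)\sum_{\substack{\ell\le x\\ \ell\equiv1\ (4)}}
\frac{t^{\nu(\ell)}}\ell\bigg)
=L^{O(1)}(\log x)^{(2^{j-1}-1)t}.
\]
Combining this with \eqref{eq:onetuple} gives \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
For integers $r\geq 0$, the number $\max\{r-1,0\}$ is at most $r$ and at most
$\binom r2$. Hence
\[
R\le\sum_{\substack{n\le x\\ \nu(n)\ge K}}r_1(n)
+\sum_{\substack{n\le x\\ \nu(n)<K}}\binom{r_1(n)}2 .
\]
Subtract the cases $k<K$ of Corollary \ref{cor:first} from $M$. This shows that
the first sum is $M\sum_{k\ge K}P_k+O(xL/(\log x)^9)$. That is $O(MP_K)$,
since $P_{k+1}/P_k\le\mu/K\le\frac34$ for $k\ge K$. By Proposition
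\ref{prop:upper} the second sum is at most
$xL^{O(1)}(\log x)^{\lambda-3}(2/\lambda)^K$. Both bounds are
$xL^{O(1)}/(\log x)^{1+\delta}$, by \eqref{eq:stirling}, \eqref{eq:M} and
$(2/\lambda)^K\asymp(\log x)^{1-\lambda\log\lambda}$.
\end{proof}

\section{The lower bound, by the pigeonhole principle}\label{sec:pigeon}

\begin{proof}[Completion of the proof of Theorem \ref{thm:N0}]
Suppose that $\nu(n)=K$. By \eqref{eq:r0}, either $r_1(n)=0$ or
$r_0(n)\ge\log x$. In both cases
\[
\max\{r_1(n)-1,0\}\ge r_1(n)-\frac{r_0(n)}{\log x}.
\]
Sum this over the $n\le x$ with $\nu(n)=K$. Corollary \ref{cor:first},
\eqref{eq:M} and \eqref{eq:stirling} give
\[
R\ge\Big(\frac\pi2-\frac\pi4+o(1)\Big)\frac{xP_K}{\log x}
=\frac{xL^{O(1)}}{(\log x)^{1+\delta}}.
\]
This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Integers with exactly two representations}\label{sec:two}

As $N_2(x)\le R$, the upper bound in Theorem \ref{thm:N2} is already proved. For
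the lower bound, put $X:=\sqrt x/6$ and
\[
\cE(Q):=\max_{(c,Q)=1}\bigg|\pi(X;Q,c)-\frac{\pi(X)}{\phi(Q)}\bigg|.
\]
The Bombieri--Vinogradov theorem \cite[Chapter 28]{Dav} implies that
$\sum_{Q\le X^{1/3}}\cE(Q)\ll_AX/(\log X)^A$ for every $A>0$. In this range
$\cE(Q)\ll X/Q$ trivially, and $\sum_{Q\le X}\tau(Q)^8/Q\ll(\log X)^{256}$. So the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:BV}
\sum_{Q\le X^{1/3}}\tau(Q)^4\cE(Q)\ll\frac X{(\log x)^9}.
\end{equation}

\begin{prop}\label{prop:lower}
If $k$ is an integer with $|2k-\lambda L|\le\sqrt L$ then
\[
\sum_{\substack{n\le x\\ \nu(n)\le2k}}\binom{r_1(n)}2\gg\frac{xP_k^2}{\log x}.
\]
\end{prop}

\begin{proof}
Note that $P_k\ge1/\log x$, by \eqref{eq:stirling}. Let $\cG$ be the set of coprime
pairs $(g,h)$ with
\[
1\le h\le x^{1/20},\qquad 2h<g\le3h,\qquad \nu(g^2+h^2)\le k.
\]
Any pair satisfying these three conditions is an integer multiple of a member
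of $\cG$. So Lemma \ref{lem:poisson} gives
\begin{equation}\label{eq:G}
\zeta(2)\sum_{(g,h)\in\cG}\frac1{gh}\ge\sum_{x^{1/40}<h\le x^{1/20}}
\frac{\#\{2h<g\le3h:\nu(g^2+h^2)=k\}}{3h^2}\gg P_k\log x.
\end{equation}

Fix $(g,h)\in\cG$ and a prime $p\in(2X,3X]$, and put $m:=g^2+h^2$. The integers $q$
for which
\[
u:=\frac{p+q}{2g}\qquad\text{and}\qquad v:=\frac{p-q}{2h}
\]
are both integers form one reduced residue class modulo $2gh$. For such $q$ put
$a:=gv-hu$ and $b:=gv+hu$. As $p=gu+hv$ and $q=gu-hv$, we have
\[
n:=m(u^2+v^2)=a^2+p^2=b^2+q^2.
\]
Let $\cA$ be the set of primes $q\le X$ in this class. For $q\in\cA$ we have
\[
0<(p-q)-\tfrac14(p+q)<a<\tfrac32p\qquad\text{and}\qquad b>a,
\]
so $n\le x$ and we have found two representations of $n$. They determine
$p>q$, and also $g/h=(a+b)/(p-q)$. Thus different quadruples $(g,h,p,q)$ give
different pairs of representations.

For $\ell\in\cP_1$ with $\ell\nmid m$, let $f_\ell(q)$ be the indicator of
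$\ell\mid n$. Adding $2gh$ to $q$ subtracts $m$ from $a$. So $\ell\mid a^2+p^2$ holds
in exactly two of the $\ell$ classes modulo $2gh\ell$ that make up our class
modulo $2gh$. Both are reduced: if $\ell$ divided $n$ and $q$, it would divide
$b$, hence $mu=gq+hb$ and $mv=gb-hq$, and hence $p$. Accordingly we take
\[
Y:=\frac{\pi(X)}{\phi(2gh)},\qquad
\rho_\ell:=\frac{2\phi(2gh)}{\phi(2gh\ell)}\in\Big\{\frac2\ell,\frac2{\ell-1}\Big\},
\]
with $f_\ell=\rho_\ell=0$ for the other $\ell\in\cP$. Then
$\sigma=\mu+O((\log x)^{-9})$ by \eqref{eq:bad}. If $\rho_d\ne0$, then $f_d$ is the
indicator of $\tau(d)$ reduced classes modulo $2ghd$, and
$Y\rho_d=\tau(d)\pi(X)/\phi(2ghd)$. By Lemma \ref{lem:sieve}(ii), at least
\[
\frac{\pi(X)P_k}{4gh}-O\bigg(\sum_{d\in\cD}\tau(d)^2\cE(2ghd)\bigg)
\]
of the primes $q\in\cA$ have $\nu(n)=\nu(m)+k\le2k$.

Now sum over $(g,h)\in\cG$. The main terms give $\gg XP_k^2$, by \eqref{eq:G}. Each
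modulus $Q=2ghd$ is at most $X^{1/3}$ and arises from at most $\tau(Q)^2$ triples
$(g,h,d)$, so the error terms are negligible, by \eqref{eq:BV}. Finally, there are
$\gg X/\log x$ choices for $p$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:N2}]
We finish as in \cite{GSS}. The quantity $\binom r2-3\binom r3$ equals $1$ for
$r=2$, and is at most $0$ for every other integer $r\ge0$. Sum it with $r=r_1(n)$
over the $n\le x$ with $\nu(n)\le2k$. Apply Proposition \ref{prop:lower}, the
estimate \eqref{eq:stirling} with $\theta=\lambda/2$, and Proposition
\ref{prop:upper} with $j=3$. They give an absolute constant $C>0$ such that
\[
N_2(x)\ge x(\log x)^{\lambda-3}\Big(\frac2\lambda\Big)^{2k}
\bigg(L^{-C}-L^C\frac{4^k}{\log x}\bigg)
\]
whenever $|2k-\lambda L|\le\sqrt L$. Take the largest $k$ with
$4^k\le\frac12L^{-2C}\log x$. Then $2k=\lambda L+O(\log L)$, and the last factor is
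at least $\frac12L^{-C}$. Therefore
\[
N_2(x)\ge xL^{O(1)}(\log x)^{\lambda-2-\lambda\log\lambda}
=\frac{xL^{O(1)}}{(\log x)^{1+\delta}}. \qedhere
\]
\end{proof}

\end{document}
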